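\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\cI{\mathcal I} \def\cH{\mathcal H} \def\cE{\mathcal E}
\def\cL{\mathcal L} \def\cM{\mathcal M} \def\cV{\mathcal V}
\def\cW{\mathcal W} \def\bC{\mathbb C} \def\bR{\mathbb R}
\def\l{\lambda} \def\a{\alpha} \def\b{\beta} \def\s{\sigma}
\def\d{\delta} \def\e{\varepsilon} \def\g{\gamma} \def\f{\varphi}
\def\D{\Delta} \def\G{\Gamma} \def\wh{\widehat} \def\wt{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Exact conditions for uniform convergence]
{Necessary and sufficient conditions for uniform convergence of the inverse Fourier transform with an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
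We determine the functions whose eigenfunction expansions converge uniformly no matter what the weight $\D$ is. For the equation $-y''+q(t)y=\l\D(t)y$ with weights $\D\geq0$ that may degenerate, these are the functions for which the Riesz sums $\sum|y(t_j)-y(t_{j-1})|^2/(t_j-t_{j-1})$ grow by a bounded amount when one point is added to each interval of a partition. This class contains nowhere differentiable functions but does not contain $\sqrt t$. For absolute convergence the exact class is the Sobolev space $H^1$. For uniform convergence with continuous positive weights it consists of the continuous functions with $\int|y(t+h)-y(t)|^2dt=O(h)$. For Hamiltonian systems $Jy'-B(t)y=\l\D(t)y$ it consists only of the solutions of the homogeneous problem. In each case a function outside the class has, for a generic weight, an expansion that fails to converge on a residual set of points. The first condition is also shown to be sufficient for singular equations and arbitrary, possibly nonorthogonal, spectral functions.
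\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the Sturm--Liouville problem
\begin{gather}
l[y]=-y''+q(t)y=\l\D(t)y,\qquad t\in\cI=[a,b],\label{1.1}\\
\cos\a\cdot y(a)+\sin\a\cdot y'(a)=0,\qquad
\cos\b\cdot y(b)+\sin\b\cdot y'(b)=0,\label{1.2}
\end{gather}
where $q$ is real and integrable, and with the Hamiltonian system
\begin{equation}\label{1.3}
Jy'-B(t)y=\l\D(t)y,\quad y(a)\in\cL_a,\quad y(b)\in\cL_b,\qquad
J=\begin{pmatrix}0&-I_p\\ I_p&0\end{pmatrix}.
\end{equation}
In \eqref{1.3} the matrix $B=B^*$ is integrable on $\cI$, and $\cL_a,\cL_b$ are $p$-dimensional subspaces of $\bC^{2p}$ on which $(J\xi,\xi)=0$. A \emph{weight} is an integrable function $\D\geq0$, scalar in \eqref{1.1} and matrix-valued in \eqref{1.3}.

We call a scalar weight \emph{full} if there is no interval on which it vanishes a.e. A full weight may vanish on a set of positive measure. For such a weight, problem \eqref{1.1}, \eqref{1.2} has eigenvalues $\l_1<\l_2<\dots$ and real eigenfunctions $v_k$ forming an orthonormal basis of $L^2_\D(\cI)$. The inverse Fourier transform of a function $y$ is the series
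\begin{equation}\label{1.4}
\sum_{k=1}^\infty T_k(\D,t),\qquad T_k(\D,t)=v_k(t)\int_\cI y\,v_k\,\D\,ds .
\end{equation}
Fullness is needed if \eqref{1.4} is to reproduce $y$ on all of $\cI$, since the series ignores the values of $y$ on an interval where $\D=0$.

The theory of such expansions with a degenerating weight goes back to Kats and Krein \cite{KK} and Atkinson \cite{Atk}. Mogilevskii removed their restrictions on the coefficients and obtained the following result.

\begin{theorem}[{\cite[Corollary 5.16]{Mog}}]\label{th1.1}
Let $\D$ be nonzero on a set of positive measure. Suppose that $y$ and $y'$ are absolutely continuous, that \eqref{1.2} holds, and that $l[y]=\D f$ with $f\in L^2_\D(\cI)$. Then \eqref{1.4} converges to $y$ absolutely and uniformly.
\end{theorem}

In \cite{Mog} this is also proved for Hamiltonian systems, for equations of higher order and for nonorthogonal spectral functions. The condition on $y$ is only sufficient, and it involves the weight. A classical sufficient condition that does not involve the weight is $y\in H^1(\cI)$, see \cite{CH}. If $\D$ is smooth and positive, the equiconvergence theorem of Haar \cite{Haa} carries the tests of Dirichlet--Jordan and Dini--Lipschitz over to \eqref{1.4}. Equiconvergence has since been established for rough potentials \cite{Sad,DM} and in many other situations \cite{Min}. It rests on asymptotic formulas for $v_k$, and these are false already for continuous positive weights \cite{GZY,CZ}.

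It is thus natural to ask exactly which functions can be expanded when nothing, or nothing beyond continuity and positivity, is known about the weight. We answer this question completely for \eqref{1.1} and \eqref{1.3}.

Let $C_*$ be the space of continuous functions on $\cI$ that vanish at each endpoint where \eqref{1.2} is the Dirichlet condition. Only such functions can be uniform sums of \eqref{1.4}. For a partition $\Pi=\{t_0<\dots<t_n\}$ of $\cI$ put
\[
D(y,\Pi)=\sum_{j=1}^n\frac{|y(t_j)-y(t_{j-1})|^2}{t_j-t_{j-1}} .
\]
By a theorem of F.~Riesz \cite{Rie}, these sums are bounded if and only if $y\in H^1$. We need a smaller quantity:
\begin{equation}\label{1.5}
\cV(y)=\sup\bigl(D(y,\Pi')-D(y,\Pi)\bigr),
\end{equation}
where $\Pi$ is arbitrary and $\Pi'$ arises from $\Pi$ by adding \emph{at most one point to each interval}.

Denote by $\cW$ the set of all weights with the metric of $L^1$, and by $\cW_c$ the set of continuous strictly positive scalar weights with the uniform metric. A property holds for a \emph{generic} weight if it holds on a residual set. A generic weight in $\cW$ is invertible a.e.

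\begin{theorem}\label{th1.2}
Let $y\in C_*$. The series \eqref{1.4} converges to $y$ uniformly for every full weight if and only if $\cV(y)<\infty$. If $\cV(y)=\infty$, then for a generic $\D\in\cW$ one has $\sup_k|T_k(\D,t)|=\infty$ for all $t$ in a residual subset of $\cI$.
\end{theorem}

\begin{theorem}\label{th1.3}
Let $y\in C_*$. The series \eqref{1.4} converges absolutely and uniformly for every full weight if and only if $y\in H^1(\cI)$. If $y\notin H^1(\cI)$, then for a generic $\D\in\cW$ one has $\sum_k|T_k(\D,t)|=\infty$ for all $t$ in a residual subset of $\cI$.
\end{theorem}

\begin{theorem}\label{th1.4}
Let $y\in C_*$. The series \eqref{1.4} converges to $y$ uniformly for every $\D\in\cW_c$ if and only if
\begin{equation}\label{1.6}
\int_a^{b-h}|y(t+h)-y(t)|^2\,dt=O(h),\qquad h\to+0 .
\end{equation}
If \eqref{1.6} fails, then for a generic $\D\in\cW_c$ one has $\sup_k|T_k(\D,t)|=\infty$ for all $t$ in a residual subset of $\cI$.
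\end{theorem}

Hence the Dirichlet--Jordan test for continuous functions is valid for every continuous positive weight, and so is the H\"older condition with exponent $1/2$, but with no smaller exponent. For degenerating weights the Dirichlet--Jordan test fails, and a single square root singularity can destroy convergence on a dense set. On the other hand, the Weierstrass function $\sum2^{-n}\cos2^nt$ satisfies $\cV(y)<\infty$. These examples are checked in Section \ref{sect5.3}. In Theorem \ref{th4.2} we also prove that $\cV(y)<\infty$ is sufficient for a singular equation and any spectral function, if $y$ vanishes near the singular endpoint.

For Hamiltonian systems the answer is very different. When $\D$ is invertible a.e., the inverse Fourier transform is the series $\sum_\l P_\l y$, where $P_\l$ is the orthoprojection in $L^2_\D$ onto the eigenspace of \eqref{1.3} corresponding to $\l$.

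\begin{theorem}\label{th1.5}
Let $y:\cI\to\bC^{2p}$ be continuous. The series $\sum_\l P_\l y$ converges to $y$ uniformly for every a.e.\ invertible weight if and only if $y$ solves \eqref{1.3} with $\l=0$. If $y$ is not a solution of $Jy'=By$, then for a generic $\D\in\cW$ one has $\sup_\l|(P_\l y)(t)|=\infty$ for all $t$ in a residual subset of $\cI$.
\end{theorem}

So for systems no degree of smoothness suffices, and a hypothesis linking $y$ with $\D$, as in \cite{Mog}, cannot be avoided.

The substitution $x=\int_a^tds/p(s)$ extends Theorems \ref{th1.2} and \ref{th1.3} to the equation $-(py')'+qy=\l\D y$ with any $p>0$ such that $1/p\in L^1$; lengths are then measured by $dt/p$. We do not treat equations of higher order, or a coefficient $p$ that changes sign.

The sufficiency part of Theorem \ref{th1.3} is the classical statement mentioned above. To our knowledge the other assertions are new. The closest earlier result in spirit is the description by Baernstein and Waterman \cite{BW} of the functions whose trigonometric series converge uniformly after every change of variable. Suprema of local oscillations over disjoint intervals, such as \eqref{1.5}, appear in the work of John and Nirenberg \cite{JN}. Our sufficiency proofs use partitions adapted to the weight, as in \cite{BS}, and Karamata's device of polynomial approximation. For necessity we prescribe an eigenfunction and then recover the weight from it, an idea familiar from \cite{CS,CZ}. The eigenfunction is built so that one part of it collects the oscillation of the given function $y$, while another part is concentrated near the point of observation.

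\section{Preliminaries}
\subsection{Notations}\label{sect2.1}
In the scalar case all functions are taken to be real, which is no loss of generality. We write $\|\cdot\|_\infty$ for the uniform norm and $|I|$ for the length of an interval. For a measure $\nu\geq0$, the symbols $(\cdot,\cdot)_\nu$ and $\|\cdot\|_\nu$ refer to $L^2(\nu)$. A weight $\D$ is identified with the measure $\D\,dt$. The letters $c,C$ denote positive constants.

Both $\cW$ and $\cW_c$ are Baire spaces. For every $j$, the weights that are noninvertible on a set of measure less than $1/j$ form a dense open subset of $\cW$. This is why a generic weight is invertible a.e.

All the divergence statements are obtained from the following remark. Let $\Phi(\D,t)\in[0,\infty]$ be lower semicontinuous in $t$, and suppose that
\begin{itemize}
\item[(B)] for each open interval $Q_*\subset\cI$ and each $M$, the inequality $\sup_{t\in Q_*}\Phi(\D,t)>M$ holds on a dense open set of weights.
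\end{itemize}
Intersect these sets over rational $Q_*$ and integer $M$. We find that for a generic $\D$ all the open sets $\{t:\Phi(\D,t)>M\}$ are dense. Hence $\Phi(\D,t)=\infty$ on a residual subset of $\cI$.

\subsection{The quadratic form and weights with atoms}\label{sect2.2}
Put $\cH=H^1(\cI)\cap C_*$. The form of problem \eqref{1.1}, \eqref{1.2} on $\cH$ is
\[
\cE(u,v)=\int_\cI u'v'\,dt+\int_\cI uv\,d\mu,\qquad
\mu=q\,dt-\cot\a\cdot\d_a+\cot\b\cdot\d_b ,
\]
where the atom at a Dirichlet endpoint is omitted. We write $\cE(u)=\cE(u,u)$ and denote by $\varkappa$ the total variation of $\mu$. An interval $I$ is called \emph{short} if $4\varkappa|I|\leq1$. If $\nu(I)>0$, then
\begin{equation}\label{2.1}
\max_Iu^2\leq\frac2{\nu(I)}\int_Iu^2\,d\nu+2|I|\int_I(u')^2\,dt .
\end{equation}

Fix a partition of $\cI$ into short intervals. Let $\cM$ be the set of measures $\nu$ consisting of a weight with positive integral over each of these intervals and of finitely many positive atoms in $(a,b)$. The weights in $\cM$ form a dense open subset of $\cW$ that contains all full weights.

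Let $\nu\in\cM$. By \eqref{2.1}, the form $\cE(u,v)+L(u,v)_\nu$ is an equivalent scalar product in $\cH$ if $L$ is large. With respect to it, $(u,v)_\nu$ is the form of a compact nonnegative operator. Therefore the problem
\begin{equation}\label{2.2}
\cE(v,\zeta)=\l(v,\zeta)_\nu\quad\text{for all }\zeta\in\cH
\end{equation}
has eigenvalues $\l_k(\nu)\to+\infty$ and eigenfunctions $v_k$ forming an orthonormal basis of $L^2(\nu)$. The eigenvalues are simple, because a solution is determined by its Cauchy data at $a$. Bessel's inequality for the functional $u\mapsto u(t)$ on $\cH$ gives
\begin{equation}\label{2.3}
\sum_k\frac{v_k(t)^2}{\l_k+L}\leq C,\qquad\text{and hence}\qquad\sum_k\frac1{\l_k+L}<\infty .
\end{equation}
For a continuous function $y$ we put $T_k(\nu,t)=(y,v_k)_\nu\,v_k(t)$.

\begin{lemma}\label{lem2.1}
Let $\nu_n,\nu\in\cM$ and $\nu_n\to\nu$ weakly. Then for each $k$ one has $\l_k(\nu_n)\to\l_k(\nu)$, and $T_k(\nu_n,\cdot)\to T_k(\nu,\cdot)$ uniformly.
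\end{lemma}
\begin{proof}
The products of two functions from the unit ball of $\cH$ form a precompact subset of $C(\cI)$. So the forms $(\cdot,\cdot)_{\nu_n}$ converge in norm on $\cH$, and one value of $L$ serves for all large $n$. The corresponding compact operators then converge in norm. Their simple eigenvalues converge, and so do the suitably normalized eigenvectors in $\cH$.
\end{proof}

\subsection{The functional $\cV$}
For $I=[s,s']$ and $x\in(s,s')$ let $y_I$ be the affine function that agrees with $y$ at $s$ and $s'$, and put
\[
g_I(x)=\frac{(x-s)(s'-x)}{s'-s},\qquad
\g_0(I,x)=\frac{y(x)-y_I(x)}{\sqrt{g_I(x)}} .
\]
Adding the point $x$ to the interval $I$ of a partition increases $D$ by exactly $\g_0(I,x)^2$. For a compact interval $Q$ let $\cV(y;Q)$ be the supremum of $\sum_i\g_0(I_i,x_i)^2$ over finite families of nonoverlapping intervals $I_i\subset Q$. Then $\cV(y)=\cV(y;\cI)$.

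\begin{lemma}\label{lem2.2}
{\rm(i)} If $\cV(y;Q)<\infty$, then $y$ is H\"older continuous on $Q$ with exponent $1/2$.

{\rm(ii)} If $\cV(y;\cdot)$ is finite on two adjacent intervals, then it is finite on their union. In particular, if $\cV(y)=\infty$, there are intervals $Q$ of arbitrarily small length with $\cV(y;Q)=\infty$.
\end{lemma}
\begin{proof}
(i) Add first $s$ and then $t$ to the trivial partition $\Pi_0$ of $Q$. This shows that $|y(t)-y(s)|^2/|t-s|\leq D(y,\Pi_0)+2\cV(y;Q)$.

(ii) By (i), $y$ has a finite H\"older constant $H$ on the union. In a nonoverlapping family at most one interval contains the common endpoint in its interior, and it contributes at most $2H^2$. The last statement follows by bisection.
\end{proof}

\section{Divergence of the inverse Fourier transform for Hamiltonian systems}
A vector $\xi\in\bC^{2p}$ is called \emph{neutral} if $(J\xi,\xi)=0$. Real vectors are neutral, and neutrality is preserved along solutions of $Jv'=H(t)v$ with $H=H^*$.

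\begin{lemma}\label{lem3.1}
Let $I$ be a compact interval and let $0<c<C$. There is $C'$ such that any two neutral vectors with norms in $[c,C]$ are the initial and final values of a solution of a system $Jv'=H(t)v$ on $I$ with $0\leq H(t)\leq C'$ and $|v(t)|\leq C'$.
\end{lemma}
\begin{proof}
Let $I=[0,1]$ and let $\xi_1,\xi_2$ be the two vectors. The group of matrices with $X^*JX=J$ is connected. By Witt's theorem it acts transitively on the nonzero neutral vectors. So it contains a smooth path $X(t)$ with $X(0)=I_{2p}$ and $X(1)\xi_1=\xi_2$. A transitive action has smooth local sections, so by compactness $X$, $X^{-1}$ and $X'$ can be bounded independently of $\xi_1,\xi_2$. The matrix $H_0=JX'X^{-1}$ is Hermitian. For a large integer $N$, the function $v=e^{-2\pi NtJ}X(t)\xi_1$ has the required properties, with $H=2\pi N+e^{-2\pi NtJ}H_0e^{2\pi NtJ}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.5}]
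A nonzero solution of \eqref{1.3} with $\l=0$ is an eigenfunction for every weight. A uniform sum of eigenfunctions satisfies the boundary conditions. So it is enough to prove the last statement of the theorem.

Let $Y_0$ be the fundamental matrix of $Jy'=By$ with $Y_0(a)=I_{2p}$. Replacing $y$ by $Y_0^{-1}y$ and $\D$ by $Y_0^*\D Y_0$, we may assume that $B=0$. Then $y$ is not constant.

Consider the dense open set of weights for which the matrix $\int_\cI\D\,dt$ is positive definite. For these weights the eigenvalues are real, there are no associated functions, and the order of a zero of the characteristic determinant equals the dimension of the eigenspace \cite[Chapter 9]{Atk}. The fundamental matrix depends continuously on $\D\in L^1$. Thus a simple eigenvalue and the corresponding term $P_\l y$ depend continuously on $\D$. Let $\Phi(\D,t)$ be the supremum of $|(P_\l y)(t)|$ over the simple eigenvalues. To verify (B) it remains to prove density.

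Fix $Q_*$, $M$ and a piecewise constant positive definite weight $\D_0$; such weights are dense. For real $\l$, a solution of $Jv'=\l\D_0v$ preserves $(\D_0v,v)$ on each interval of constancy. Hence $|v|$ varies by a factor bounded independently of $\l$.

Choose a real unit vector $\xi$ for which $(y(t),J\xi)$ is not constant. Choose disjoint compact intervals $Q_0\subset Q_*$ and $Q_1\subset(a,b)$, as small as we please, such that this function is not constant on $Q_1$. Let $t_0$ be an interior point of $Q_0$. There is a function $\rho_0$, the eighth power of a smooth function supported in the interior of $Q_0\cup Q_1$, such that
\[
\rho_0(t_0)>0,\qquad \omega:=\int\rho_0'(t)\,(y(t),J\xi)\,dt\neq0 .
\]
Indeed, one can approximate the indicator of a suitable subinterval of $Q_1$ and add a small bump at $t_0$.

Let $\d>0$ be small and let $\l$ be large. On $Q_0\cup Q_1$ put
\[
\rho=\rho_0+\l^{-2},\quad e(t)=e^{-\d tJ}\xi,\quad v=\rho e,\quad
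\l\D=\frac{(Jv')(Jv')^*}{\d\rho^2}.
\]
Here $Jv'=\rho'Je+\d\rho e$ and $(Jv',v)=\d\rho^2$, so that $Jv'=\l\D v$. Since $|\rho'|\leq C\rho^{7/8}\leq C\l^{1/4}\rho$, we have $\|\D(t)\|\leq C_\d\l^{-1/2}$ on $Q_0\cup Q_1$.

Reserve four small intervals adjacent to $Q_0$ and $Q_1$. On the three remaining parts of $\cI$ put $\D=\D_0$. There we take for $v$ neutral solutions with $|v|\asymp\l^{-2}$, choosing $v(a)\in\cL_a$ and $v(b)\in\cL_b$. On the reserved intervals we join these pieces by Lemma \ref{lem3.1}, applied to $\l^2v$, and put $\D=H/\l$.

Now $v$ is an eigenfunction for the weight $\D$. This weight is close to $\D_0$ in $L^1$ if the six intervals are small and $\l$ is large. Outside $Q_0\cup Q_1$ we have $|v|=O(\l^{-2})$ and $|Jv'|=O(\l^{-1})$. Therefore, as $\l\to\infty$,
\[
\l(y,v)_\D=\int(y,Jv')\,dt\to\omega+O(\d),\qquad
\l\|v\|_\D^2\to\d\int\rho_0^2\,dt .
\]
Since $|v(t_0)|\to\rho_0(t_0)$, we can fix first $\d$ and then $\l$ so that
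\begin{equation}\label{3.1}
|v(t_0)|\,|(y,v)_\D|>M\|v\|_\D^2 .
\end{equation}

It remains to make the eigenvalue $\l$ simple. Let $\Theta(t)$ be the orthoprojection onto $v(t)^\perp$. For the weight $\D+\e\Theta$ the function $v$ is still an eigenfunction, and \eqref{3.1} is unchanged. Suppose that along a sequence $\e\to+0$ this weight has another eigenfunction $u_\e$ with the eigenvalue $\l$. We may assume that $u_\e(a)\perp v(a)$ and $|u_\e(a)|=1$. A subsequence converges uniformly to an eigenfunction $u$ for $\D$. Green's identity gives $\int(\Theta u_\e,u)\,dt=0$, and in the limit $\Theta u=0$. This is impossible at $t=a$. So $\l$ is simple for small $\e$, and (B) is proved.
\end{proof}

\section{Sturm--Liouville equations with degenerating weight}
\subsection{Sufficient conditions}\label{sect4.1}
Let $\D$ be a full weight, let $m(I)=\int_I\D\,dt$, and let $\l$ be large. Starting from $a$, cut off successive intervals with $\l|I|m(I)=1$ as long as possible, and attach the remainder to the last of them. We obtain a finite partition $\Pi_\l$ of $\cI$. Since $g_I(x)\leq\dist(x,\partial I)$, its intervals satisfy
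\begin{equation}\label{4.1}
\l|I|m(I)\geq1,\qquad \l\int_Ig_I\D\,dt\leq2 .
\end{equation}
Because $\D$ is full, the mesh $h_\l$ of $\Pi_\l$ tends to zero as $\l\to\infty$. Put
\[
\|u\|_\l^2=\int_\cI(u')^2dt+\l\|u\|_\D^2 .
\]
From \eqref{2.1} and \eqref{4.1} we get
\begin{equation}\label{4.2}
\sum_{I\in\Pi_\l}\frac1{|I|}\max_Iu^2\leq2\|u\|_\l^2,\qquad
\|u\|_\infty^2\leq2h_\l\|u\|_\l^2 .
\end{equation}
In particular, for large $\l$,
\begin{equation}\label{4.3}
\|u\|_\l^2\leq2\bigl(\cE(u)+\l\|u\|_\D^2\bigr),\qquad u\in\cH .
\end{equation}

\begin{lemma}\label{lem4.1}
Let $y\in C_*$ and $\cV(y)<\infty$. Let $y_\l\in\cH$ be the piecewise linear interpolant of $y$ on $\Pi_\l$. Then, with $C$ independent of $\l$,
\[
\|y-y_\l\|_\infty^2\leq Ch_\l,\quad \l\|y-y_\l\|_\D^2\leq C,\quad
|\cE(y_\l,u)|\leq C\|u\|_\l\quad(u\in\cH).
\]
\end{lemma}
\begin{proof}
On $I\in\Pi_\l$ we have $|y-y_\l|^2\leq\g_I^2g_I$, where $\g_I=\sup_x|\g_0(I,x)|$ and $\sum\g_I^2\leq\cV(y)$. Together with \eqref{4.1} this gives the first two estimates.

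Let $t_j$ be an interior point of $\Pi_\l$ and let $I_j^\pm$ be the adjacent intervals. Summation by parts yields
\begin{multline*}
\int_\cI y_\l'u'\,dt=y_\l'(b)u(b)-y_\l'(a)u(a)\\
+\sum_j\g_0(I_j^-\cup I_j^+,t_j)\bigl(|I_j^-|^{-1}+|I_j^+|^{-1}\bigr)^{1/2}u(t_j).
\end{multline*}
Treating even and odd $j$ separately, we see that $\sum_j\g_0(I_j^-\cup I_j^+,t_j)^2\leq2\cV(y)$. By the Cauchy--Schwarz inequality and \eqref{4.2}, the last sum is at most $C\|u\|_\l$ in modulus. By Lemma \ref{lem2.2}, $|y_\l'|\leq C|I|^{-1/2}$ on each $I\in\Pi_\l$, so \eqref{4.2} bounds the two boundary terms in the same way. Finally, $|\int y_\l u\,d\mu|\leq\varkappa\|y\|_\infty\|u\|_\infty\leq C\|u\|_\l$.
\end{proof}

We state the convergence theorem so that it covers singular equations. Let $q$ and $\D$ be locally integrable on $[a,b)$, $b\leq\infty$. Let $\f(\cdot,s)$ solve $l[\f]=s\D\f$ with $\f(a,s)=-\sin\a$ and $\f'(a,s)=\cos\a$. A nondecreasing function $\s$ is a \emph{spectral function} if the transform $\wh f(s)=\int\f(t,s)f(t)\D(t)\,dt$ extends to an isometry $U$ of $L^2_\D$ into $L^2(\s)$. It is not required that $U$ be onto; all such $\s$ are described in \cite[Theorem 5.13]{Mog}. Put
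\[
S_\l y(t)=\int_{[-\l,\l]}\f(t,s)\,\wh y(s)\,d\s(s).
\]
Problem \eqref{1.1}, \eqref{1.2} corresponds to a step function $\s$ with jumps at the points $\l_k$. In this case $S_\l y$ is, for large $\l$, a partial sum of \eqref{1.4}.

\begin{theorem}\label{th4.2}
Let the weight $\D$ be full.

{\rm(i)} For problem \eqref{1.1}, \eqref{1.2} and $y\in C_*$ with $\cV(y)<\infty$ one has $\|y-S_\l y\|_\infty=O(h_\l^{1/2})$.

{\rm(ii)} Let $\s$ be any spectral function of a regular or singular equation on $[a,b)$. Let $y$ be continuous, with $y(a)=0$ if $\sin\a=0$. Suppose that $y=0$ on $[b_0,b)$ for some $b_0<b$ and that $\cV(y;[a,b_0])<\infty$. Then $S_\l y\to y$ uniformly on each compact subinterval of $[a,b)$.
\end{theorem}
\begin{proof}
In case (i) put $\chi=1$. In case (ii) take any $b_0<b_1<b_2<b$. Let $\cH$, $\cE$, $\Pi_\l$ and $y_\l$ refer to the interval $[a,b_2]$ with the Dirichlet condition at $b_2$. Lemma \ref{lem4.1} applies by Lemma \ref{lem2.2}, and $y_\l=0$ beyond $b_1$ for large $\l$. Let $\chi=1$ on $[a,b_1]$, and let $\chi$ decrease to $\chi(b_2)=0$ with $\chi'$ proportional to $\min(1,\sqrt\D)$. In both cases $(\chi')^2\leq C\D$.

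We first prove a local estimate. Let $z\in H^1$ be such that $\chi z\in\cH$, and suppose that
\begin{equation}\label{4.4}
\l\|z\|_\D^2\leq A^2,\qquad|\cE(z,\zeta)|\leq A\|\zeta\|_\l\quad(\zeta\in\cH).
\end{equation}
We have $\cE(\chi z)=\cE(z,\chi^2z)+\int(\chi')^2z^2dt$ and $\|\chi^2z\|_\l\leq C\|\chi z\|_\l$. So \eqref{4.3} gives $\|\chi z\|_\l^2\leq CA\|\chi z\|_\l+CA^2$. Thus \eqref{4.4} implies
\begin{equation}\label{4.5}
\|\chi z\|_\l\leq CA .
\end{equation}

Let $g\in L^2(\s)$ have bounded support, and put
\[
u=U^*g=\int\f(\cdot,s)g(s)\,d\s(s),\qquad f=U^*(sg).
\]
Then $l[u]=\D f$, and $u$ satisfies the boundary condition at $a$, and in case (i) also at $b$. Hence $\cE(u,\zeta)=(f,\zeta)_\D$ for $\zeta\in\cH$. It follows that $u$ satisfies \eqref{4.4} with $A^2=\int(\l+s^2/\l)g^2d\s$. By \eqref{4.5} and Lemma \ref{lem4.1},
\[
\Bigl|\int s\,\wh y\,g\,d\s\Bigr|=|(y,f)_\D|
=|(y-y_\l,f)_\D+\cE(y_\l,\chi u)|\leq CA .
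\]
Take $g=\l s\,\wh y/(\l^2+s^2)$ on a bounded interval and let this interval expand. We obtain
\begin{equation}\label{4.6}
\int_\bR\frac{\l s^2}{\l^2+s^2}\,\wh y(s)^2\,d\s(s)\leq C .
\end{equation}

Now let $g$ be the restriction of $\wh y$ to $[-\l,\l]$, so that $u=S_\l y$. Since $y=U^*\wh y$, inequality \eqref{4.6} gives $\l\|y-u\|_\D^2\leq C$ and $\|f\|_\D^2\leq C\l$. By Lemma \ref{lem4.1}, the function $z=y_\l-u$ satisfies \eqref{4.4} with $A$ independent of $\l$. From \eqref{4.5} and \eqref{4.2} we get $\|\chi z\|_\infty\leq Ch_\l^{1/2}$. The first estimate of Lemma \ref{lem4.1} completes the proof.
\end{proof}

This proves sufficiency in Theorem \ref{th1.2}. If $y\in\cH$, then $\sum(\l_k+L)(y,v_k)_\D^2<\infty$ by Bessel's inequality. Together with \eqref{2.3}, this shows that $\sum|T_k(\D,t)|$ converges uniformly. So sufficiency in Theorem \ref{th1.3} holds as well.

\subsection{Eigenfunctions of a prescribed shape}
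Let $I$ be a short compact interval. On $H_0^1(I)$ the form $\cE$ lies between $\frac12\int(u')^2$ and $\frac32\int(u')^2$. Let $G_I$ be its reproducing kernel, that is, the Dirichlet Green function of $l$ on $I$. Then $\frac12g_I(x)\leq G_I(x,x)\leq2g_I(x)$. For an interior point $x$ of $I$ we call
\[
e=e_{I,x}=G_I(\cdot,x)\,G_I(x,x)^{-1/2},
\]
extended by zero, a \emph{tent}. Its \emph{knots} are its \emph{apex} $x$ and the endpoints of $I$. We have $\cE(e)=1$ and $|e|\leq|I|^{1/2}$. Moreover, $\cE(e,\zeta)=\int\zeta\,dF_e$ for all $\zeta\in H^1$, where the measure $F_e$ is carried by the knots. Its mass at the apex is $G_I(x,x)^{-1/2}>0$.

For a continuous function $y$ put $\g(e)=\int y\,dF_e$. Both $e$ and $\g(e)$ depend continuously on the knots. Writing $y=y_I+(y-y_I)$, we find that
\[
\g(e)=\frac{y(x)-y_I(x)}{G_I(x,x)^{1/2}}+\int_Iq\,e\,y_I\,dt .
\]
Consequently
\begin{equation}\label{4.7}
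|\g(e_{I,x})|\geq2^{-1/2}|\g_0(I,x)|-\|y\|_\infty|I|^{1/2}\int_I|q|\,dt .
\end{equation}

\begin{proposition}\label{pr4.3}
Let $\D\in\cM$ be a weight that vanishes on an open set $O\subset(a,b)$. Let $e_i$ be finitely many tents with pairwise disjoint supports in $O$, and let $w=\sum a_ie_i$ with all $a_i\neq0$. Then for any $\e>0$ and $N$ there are a weight $\D'\geq\D$ and an index $k>N$ such that $\|\D'-\D\|_{L^1}<\e$, $\D'=\D$ outside the $\e$-neighbourhood of the knots, and
\[
\Bigl\|T_k(\D',\cdot)-\frac{\sum a_i\g(e_i)}{\sum a_i^2}\,w\Bigr\|_\infty<\e .
\]
\end{proposition}
\begin{proof}
Put $F=\sum a_iF_{e_i}$ and let $X$ be the set of apexes. Enlarge each support at both ends by the same small length, less than $\e/2$, so that the enlarged intervals are disjoint and lie in $O$. Let $Z$ consist of the endpoints of the original and of the enlarged intervals. Put
\[
\nu=\D\,dt+\eta\sum_{z\in Z}\d_z,\qquad
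\cH_0=\{u\in\cH:\ u=0\text{ on }X\},
\]
where $\eta>0$ and $\eta\cdot\#Z<\e/2$. At high frequencies the atoms in $Z$ will act as fixed supports.

Define $g\in\cH_0$ as follows. It vanishes outside the enlarged intervals, it equals $F(\{z\})/\eta$ at $z\in Z$, and it solves $l[g]=0$ between consecutive points of $X\cup Z$. Note that $w=0$ in $L^2(\nu)$. For $\zeta\in\cH_0$ we have
\begin{equation}\label{4.8}
\cE(w,\zeta)=(g,\zeta)_\nu,\qquad\cE(g,\zeta)=(g_1,\zeta)_\nu
\end{equation}
with some function $g_1$ supported on $Z$.

Consider problem \eqref{2.2} with $\cH_0$ in place of $\cH$. As in Section \ref{sect2.2}, its eigenfunctions $\phi_j$ form an orthonormal basis of $L^2(\nu)$, and its eigenvalues $\mu_j$ satisfy $\sum(\mu_j+L)^{-1}<\infty$. So the number of eigenvalues below $\l$ is $o(\l)$. Hence there is a sequence $\l\to\infty$ along which $\dist(\l,\{\mu_j\})\to\infty$. All limits below are taken along this sequence.

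The series $\xi=\sum_j(g_1,\phi_j)_\nu(\l-\mu_j)^{-1}\phi_j$ converges in $\cH_0$, and
\begin{equation}\label{4.9}
\cE(\xi,\zeta)-\l(\xi,\zeta)_\nu=-(g_1,\zeta)_\nu,\qquad\zeta\in\cH_0 .
\end{equation}
We have $\|\xi\|_\nu\to0$. Taking $\zeta=\xi$, we also get $\|\xi\|_{H^1}^2=o(\l)$. Put
\[
v=w+\l^{-1}(g+\xi).
\]
Then $v\to w$ in $\cH$. The measure $\l v\,d\nu=(g+\xi)\,d\nu$ converges in total variation to the restriction of $F$ to $Z$.

By \eqref{4.8} and \eqref{4.9}, the functional $\zeta\mapsto\cE(v,\zeta)-\l(v,\zeta)_\nu$ on $\cH$ vanishes on $\cH_0$. So it has the form $\sum_{x\in X}f_x\zeta(x)$, and the convergence just noted gives $f_x\to F(\{x\})$. The number $F(\{x\})$ has the same sign as $w(x)=v(x)$. Thus, for large $\l$,
\[
\nu'=\nu+\sum_{x\in X}\frac{f_x}{\l\,w(x)}\,\d_x
\]
belongs to $\cM$, and $v$ is an eigenfunction for $\nu'$ with the eigenvalue $\l$. Let $k$ be its index. Since $\nu'\to\nu$, Lemma \ref{lem2.1} shows that $k>N$ for large $\l$. Moreover, $\l v\,d\nu'\to F$ in total variation. Therefore
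\[
T_k(\nu',\cdot)=\frac{\int y\,\l v\,d\nu'}{\int v\,\l v\,d\nu'}\;v
\longrightarrow\frac{\int y\,dF}{\int w\,dF}\;w
\]
uniformly. Here $\int y\,dF=\sum a_i\g(e_i)$ and $\int w\,dF=\cE(w)=\sum a_i^2$.

Fix a large $\l$ and spread each atom of $\nu'$ uniformly over a sufficiently small interval. By Lemma \ref{lem2.1}, the resulting weight $\D'$ has the required properties.
\end{proof}

\subsection{Necessary conditions}
Finite families of tents $\cL_1,\dots,\cL_N$ will be called \emph{successive layers} if two conditions hold. The supports within each family do not overlap, and no knot from $\cL_i$ is an interior point of a support from $\cL_j$ with $j>i$.

\begin{proposition}\label{pr4.4}
Let $Q$ and $Q_0$ be disjoint short compact intervals, and let $t_0$ be an interior point of $Q_0$. Let $\D\in\cM$ be a weight that vanishes on $Q\cup Q_0$. Let $\cL_1,\dots,\cL_N$ be successive layers of tents supported in $Q$, and suppose that
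\[
\G^2:=\sum_{j=1}^N\sum_{e\in\cL_j}\g(e)^2>0 .
\]
Then there are weights $\D'\in\cM$ arbitrarily close to $\D$ in $L^1$, and at most $N$ distinct indices $k_j$, such that
\[
\sum_j|T_{k_j}(\D',t_0)|\geq\tfrac14\,G_{Q_0}(t_0,t_0)^{1/2}\,\G .
\]
\end{proposition}
\begin{proof}
Discard the tents with $\g(e)=0$ and then the empty layers. Put $\G_j^2=\sum_{e\in\cL_j}\g(e)^2$. Let $Q_0=[x_0,d]$ and $\psi(x)=G_{[x,d]}(t_0,t_0)$. This function is continuous on $[x_0,t_0)$ and tends to zero as $x\to t_0$. So there are points $x_0<x_1<\dots<x_N<t_0$ with
\[
\psi(x_{j-1})-\psi(x_j)=\tfrac12\psi(x_0)\,\G_j^2/\G^2 .
\]
Let $e^{(j)}$ be the tent on $[x_{j-1},d]$ with apex $x_j$. The decomposition
\[
H_0^1[x_{j-1},d]=H_0^1[x_{j-1},x_j]\oplus\bR e^{(j)}\oplus H_0^1[x_j,d]
\]
is $\cE$-orthogonal. Adding the reproducing kernels, we get $e^{(j)}(t_0)^2=\psi(x_{j-1})-\psi(x_j)$. Put
\[
w_j=e^{(j)}\pm\G_j^{-1}\sum_{e\in\cL_j}\g(e)\,e ,
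\]
with the sign for which $|\g(e^{(j)})\pm\G_j|\geq\G_j$. For $w=w_j$, the function approximated in Proposition \ref{pr4.3} takes at $t_0$ the value $\frac12(\g(e^{(j)})\pm\G_j)e^{(j)}(t_0)$. The moduli of these values add up to at least
\begin{equation}\label{4.10}
\tfrac12\sum_j\G_j\,|e^{(j)}(t_0)|=8^{-1/2}\,\psi(x_0)^{1/2}\,\G .
\end{equation}

Move both endpoints of each tent occurring in $w_j$ inwards by $j\d$. If $\d$ is small, the above values change as little as we please. After this, the supports of the tents in $w_j$ are pairwise disjoint, lie in the interior of $Q\cup Q_0$, and contain no knot of $w_1,\dots,w_{j-1}$.

Now apply Proposition \ref{pr4.3} to $w_1,\dots,w_N$ in turn, each time with a larger index. At each step take $\e$ so small that the new weight still vanishes near the supports of the later $w_j$. By Lemma \ref{lem2.1}, we can also ensure that the terms already constructed change arbitrarily little. Since $8^{-1/2}>1/4$, the assertion follows from \eqref{4.10}.
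\end{proof}

\begin{proof}[Proof of Theorems \ref{th1.2} and \ref{th1.3}]
Sufficiency was proved in Section \ref{sect4.1}. A generic weight is full, so it remains to verify (B). We take $\Phi=\sup_k|T_k|$ if $\cV(y)=\infty$, and $\Phi=\sum_k|T_k|$ if $y\notin H^1$. By Lemma \ref{lem2.1}, the set of weights in $\cM$ with $\sup_{Q_*}\Phi>M$ is open. We show that it is dense.

Let $\D_0$ be a strictly positive weight. In the first case choose a compact interval $Q$ with $\cV(y;Q)=\infty$. In the second case choose $Q$ with $y\notin H^1(Q)$. By Lemma \ref{lem2.2} and by bisection, $|Q|$ can be taken arbitrarily small. Next choose a small compact interval $Q_0\subset Q_*$ disjoint from $Q$, and an interior point $t_0$ of $Q_0$. Replace $\D_0$ by zero on $Q\cup Q_0$. The new weight belongs to $\cM$ and is close to $\D_0$. By Proposition \ref{pr4.4}, it is enough to find layers in $Q$ with arbitrarily large $\G$. In the first case we must use only one layer.

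Let $\cV(y;Q)=\infty$. There are families of nonoverlapping intervals $I_i\subset Q$ with $\sum\g_0(I_i,x_i)^2$ arbitrarily large. The squares of the error terms in \eqref{4.7} add up to at most $\|y\|_\infty^2|Q|\,\|q\|_{L^1}^2$. So the single layer $\{e_{I_i,x_i}\}$ has arbitrarily large $\G$.

Let $y\notin H^1(Q)$. Denote by $\Pi^{(j)}$ the partition of $Q$ into $2^j$ equal intervals. Let $\cL_j$ consist of the tents on the intervals of $\Pi^{(j-1)}$ with apexes at the midpoints. The sum of $\g_0^2$ over the first $N$ layers equals $D(y,\Pi^{(N)})-D(y,\Pi^{(0)})$. It tends to infinity, since otherwise the piecewise linear interpolants of $y$ would be bounded in $H^1(Q)$. The squares of the error terms in \eqref{4.7} add up to at most $2\|y\|_\infty^2|Q|\,\|q\|_{L^1}^2$. Hence $\G\to\infty$ as $N\to\infty$.
\end{proof}

\section{Sturm--Liouville equations with continuous positive weight}
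In this section we prove Theorem \ref{th1.4}. The function $y\in C_*$ is extended by zero to $\bR$. As $y$ is bounded, \eqref{1.6} is equivalent to
\begin{equation}\label{5.1}
\int_\bR|y(t+h)-y(t)|^2\,dt=O(h).
\end{equation}

\subsection{Sufficiency}
Let $\D\in\cW_c$ and let \eqref{5.1} hold. Adding a multiple of $\D$ to $q$, we may assume that $\cE$ is an equivalent scalar product in $\cH$. Put $k=\sqrt\l$ and $c_j=(y,v_j)_\D$. Now $h_\l\leq C/k$, so \eqref{4.2} and \eqref{4.3} give
\begin{equation}\label{5.2}
\|u\|_\infty^2\leq Ck^{-1}\|u\|_\l^2\leq 2Ck^{-1}\bigl(\cE(u)+\l\|u\|_\D^2\bigr),\qquad u\in\cH .
\end{equation}
Average $y$ over intervals of length $1/k$, and multiply the result by $\min(1,k\dist(t,\partial\cI))$. By \eqref{5.1} we obtain $w\in\cH$ with $\l\|y-w\|_\D^2+\cE(w)\leq Ck$. Therefore
\begin{equation}\label{5.3}
\sum_j\min(\l_j,\l)\,c_j^2\leq Ck .
\end{equation}

Let $R_\l$ be the operator with $R_\l v_j=\l(\l+\l_j)^{-1}v_j$. Thus $u=R_\l f$ is the element of $\cH$ such that $\cE(u,\zeta)+\l(u-f,\zeta)_\D=0$ for all $\zeta\in\cH$.

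\begin{lemma}\label{lem5.1}
If $P$ is a polynomial with $P(1)=1$, then $P(R_\l)y\to y$ uniformly as $\l\to\infty$.
\end{lemma}
\begin{proof}
Let $f\in C_*$, $\|f\|_\infty\leq1$ and $u=R_\l f$. The test function $\zeta=(u-1)_+$ gives
\[
\|\zeta\|_\l^2\leq\varkappa(1+\|\zeta\|_\infty)\|\zeta\|_\infty .
\]
By \eqref{5.2}, $\|\zeta\|_\infty\leq1$ for large $\l$. The same applies to $-f$, so the norm of $R_\l$ in $C_*$ is at most $2$. For $f\in\cH$ one has $R_\l f\to f$ in $\cH$, and $\cH$ is dense in $C_*$. Hence $R_\l$ converges strongly to the identity in $C_*$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem5.2}
Let $\e>0$ be small and let $\l$ be sufficiently large, depending on $\e$. If $u$ is a linear combination of the $v_j$ with $|\l_j-\l|\leq\e\l$, then $\|u\|_\infty^2\leq C\e k\|u\|_\D^2$, where $C$ does not depend on $\e$.
\end{lemma}
\begin{proof}
Let $\|u\|_\D=1$. Then $l[u]=\D(\l u+f)$ with $\|f\|_\D\leq\e\l$, and $\|u'\|_{L^2}\leq Ck$. Choose $\wt\D\in C^1$ with $|\wt\D-\D|\leq\e$ and put $E=(u')^2+\l\wt\D u^2$. Then
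\[
E'=2u'\bigl(qu-\D f+\l(\wt\D-\D)u\bigr)+\l\wt\D'u^2,\qquad|uu'|\leq CE/k .
\]
It follows that
\[
\max E\leq\frac1{b-a}\int E\,dt+\int|E'|\,dt
\leq C_\e k^2+Ck^{-1}\max E+C\e k^3 .
\]
So $\max E\leq C\e k^3$ for large $\l$. It remains to note that $u^2\leq CE/\l$.
\end{proof}

Fix a small $\e$. Let $\theta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1-\e]$ and to $0$ on $[1,\infty)$. Put $\rho=1/(1+s)$. The quotient $(\theta(s)-\rho)/(\rho(1-\rho))$ extends to a continuous function of $\rho\in[0,1]$. By the Weierstrass theorem there is a polynomial $P$ with $P(1)=1$ and
\[
|\theta(s)-P(\rho)|\leq\e\,s(1+s)^{-2},\qquad s\geq0 .
\]
Write $S_\l y=P(R_\l)y+r+u$, where
\[
r=\sum_j\theta(\l_j/\l)c_jv_j-P(R_\l)y,\qquad
u=\sum_{\l_j\leq\l}\bigl(1-\theta(\l_j/\l)\bigr)c_jv_j .
\]
By \eqref{5.3}, $\cE(r)+\l\|r\|_\D^2\leq C\e^2k$. So \eqref{5.2} gives $\|r\|_\infty\leq C\e$. Also by \eqref{5.3}, $\|u\|_\D^2\leq C/k$, and Lemma \ref{lem5.2} gives $\|u\|_\infty^2\leq C\e$. In view of Lemma \ref{lem5.1},
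\[
\limsup_{\l\to\infty}\|S_\l y-y\|_\infty\leq C\sqrt\e .
\]
Since $\e$ is arbitrary, sufficiency is proved.

\subsection{Necessity}
Suppose that \eqref{5.1} fails. We verify (B) in $\cW_c$ for $\Phi=\sup_k|T_k|$. Openness follows from Lemma \ref{lem2.1}. To prove density, fix a positive weight $\D_0\in C^2$, an interval $Q_*$ and a small $\e>0$. We shall find continuous weights $\D=\D_0+O(\e)$ with arbitrarily large $\sup_{Q_*}\Phi$. The constants $c,C$ below do not depend on $\e$ or on the large parameter $N$.

\emph{Step 1. The eigenfunctions for $\D_0$.} Let $x(t)$ be the multiple of $\int_a^t\sqrt{\D_0}$ with $x(b)=\pi$. By the Liouville transformation (see, e.g., \cite{LS}), the eigenvalues for $\D_0$ satisfy $\l_n\asymp n^2$. Suitably normalized eigenfunctions satisfy
\begin{equation}\label{5.4}
u_n(t)=\D_0(t)^{-1/4}\bigl(\cos((n+\omega)x(t)+\vartheta)+o(1)\bigr),\qquad|u_n'(t)|\leq Cn
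\end{equation}
uniformly in $t$, with constants $\omega$ and $\vartheta$.

Put $c_0=\frac18\min\D_0^{-1/4}$. For large $n$ we have $|u_n|\geq2c_0$ wherever the cosine in \eqref{5.4} is at least $1/2$ in modulus. The mean of the squared cosine over $N<n\leq2N$ is at least $\frac12-(2N\sin x(t))^{-1}$. Hence there is $C_1\geq2$ with the following property. For large $N$, each point of the interval $\cI_N=[a+C_1/N,\,b-C_1/N]$ belongs to
\[
K_n=\{t\in\cI_N:\ |u_n(t)|\geq2c_0\}
\]
for at least a quarter of the indices $n\in(N,2N]$. Put $h=\d/N$. Here $\d\leq1$ is fixed and so small that $|u_n|\geq c_0$ within distance $h$ of $K_n$ for all these $n$.

\emph{Step 2. The oscillation of $y$.} Let $\phi\geq0$ be a nonzero even smooth function supported in $(-1,1)$. Put
\[
\phi_s(t)=\phi\bigl((t-s)/h\bigr),\qquad\g(s)=h\int y(t)\phi_s''(t)\,dt .
\]
Then $|\g|\leq C$. Denoting the ordinary Fourier transform by $\mathcal F$, we have
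\[
\int_\bR\g(s)^2ds=\frac1{2\pi}\int_\bR|\mathcal Fy(\xi)|^2\,|h\xi|^4\,|\mathcal F\phi(h\xi)|^2d\xi ,
\]
and $\mathcal F\phi\geq c$ on $[-1,1]$. If $N\int\g^2ds$ were bounded, the integral of $|\mathcal Fy|^2$ over $2^j\leq|\xi|\leq2^{j+1}$ would be $O(2^{-j})$. This would imply \eqref{5.1}. So $N\int\g^2ds$ is unbounded, and the complement of $\cI_N$ contributes only $O(1)$ to it.

We average over $n\in(N,2N]$ and then over the translates of the lattice $2h\mathbb Z$. This gives arbitrarily large $N$, an index $n\in(N,2N]$ and $2h$-separated points $s_j\in K_n$ for which
\[
\G^2:=\sum_j\g(s_j)^2
\]
is as large as we please. Put $a_j=\g(s_j)/\G$.

Let $\omega_j$ solve $l[\omega_j]=0$ with $\omega_j(s_j)=1$ and $\omega_j'(s_j)=0$. Put $z=\sum a_j\omega_j\phi_{s_j}$. On the support of $\phi_{s_j}$ we have $\omega_j=1+O(h)$ and $\omega_j'=O(1)$. Thus
\[
l[\omega_j\phi_{s_j}]=-\omega_j\phi_{s_j}''-2\omega_j'\phi_{s_j}'=-\phi_{s_j}''+O(1/h).
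\]
Since $\sum|a_j|\leq Ch^{-1/2}$, it follows that
\begin{equation}\label{5.5}
h\int y\,l[z]\,dt=-\G+O(h^{1/2}).
\end{equation}

\emph{Step 3. A slowly varying amplitude.} Put
\[
\chi=\min\bigl\{1,\ (|u_n|/c_0-1)_+,\ N\dist(t,\partial\cI)\bigr\},\qquad
\tau(t)=\int_a^t\chi\,ds .
\]
The function $\chi$ is Lipschitz with constant $CN$, and it equals $1$ on $K_n$. It vanishes at $a$ and $b$ and wherever $|u_n|\leq c_0$. By \eqref{5.4}, $|\tau(t)-\tau(s)|\geq c|t-s|-C/N$. Choose $t_0\in Q_*\cap K_n$, which is possible for large $N$, and put
\[
A(t)=\sech\bigl(\e N(\tau(t)-\tau(t_0))\bigr)
+\sum_j|a_j|\sech\bigl(\e N(\tau(t)-\tau(s_j))\bigr).
\]
Then $A(t_0)\geq1$ and $A'(a)=A'(b)=0$. The function $A$ is locally constant on the set where $|u_n|<c_0$. Moreover,
\begin{equation}\label{5.6}
\begin{gathered}
N|A'|+|A''|\leq C\e N^2A,\qquad N^2|z|+|l[z]|\leq CN^2A,\\
\int_\cI A^2dt\leq C_\e/N .
\end{gathered}
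\end{equation}
The first estimate holds because the first two derivatives of $\sech$ are dominated by $\sech$. The second holds because $A\geq c|a_j|$ on the support of $\phi_{s_j}$. The third follows from the Cauchy--Schwarz inequality, since the terms of $A$ decay exponentially, the $s_j$ are $2h$-separated and $\sum a_j^2=1$.

\emph{Step 4. The new weights.} The functions $v_\pm=Au_n\pm\e z$ satisfy \eqref{1.2}, and
\[
l[v_\pm]-\l_n\D_0v_\pm=-2A'u_n'-A''u_n\pm\e\bigl(l[z]-\l_n\D_0z\bigr).
\]
The right-hand side vanishes on the set where $|u_n|<c_0$. By \eqref{5.6} it is $O(\e N^2A)$ elsewhere, and there $|v_\pm|\geq c_0A/2$ if $\e$ is small. Consequently
\[
l[v_\pm]=\l_n\D_\pm v_\pm
\]
with measurable weights $\D_\pm$ such that $|\D_\pm-\D_0|\leq C\e$. The term of \eqref{1.4} corresponding to the eigenfunction $v_\pm$ takes at $t_0$ the value
\[
v_\pm(t_0)\,\frac{\int y\,l[v_\pm]\,dt}{\l_n\int v_\pm^2\D_\pm\,dt}.
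\]
Here $|v_\pm(t_0)|\geq c_0/2$, and the denominator is at most $C_\e N$ by \eqref{5.6}. The two numerators differ by $2\e\int y\,l[z]\,dt$. By \eqref{5.5}, the modulus of this difference is at least $c\e N(\G-1)$. So for one of the signs the term has modulus at least $c_\e(\G-1)$, where $c_\e>0$ depends on $\e$ but not on $N$. This is as large as we please.

Finally, mollify $\D_\pm-\D_0$ and apply Lemma \ref{lem2.1}. We get a continuous weight within $C\e$ of $\D_0$ with an arbitrarily large term at $t_0\in Q_*$. Thus (B) holds, and Theorem \ref{th1.4} is proved.\qed

\subsection{Examples}\label{sect5.3}
Take $\cI=[0,2\pi]$ and the Neumann conditions, so that $C_*=C(\cI)$. The potential $q$ is arbitrary.

(a) Let $y(t)=\sum_{n\geq1}2^{-n}\cos2^nt$. This function is nowhere differentiable \cite{Har}. Let $x$ be an interior point of an interval $I$ and let $d=\dist(x,\partial I)$. At $x$, the $n$-th term deviates from its chord by at most $\min(2^nd|I|,\,2d,\,2^{1-n})$. Hence
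\[
|y(x)-y_I(x)|\leq Cd\log(|I|/d).
\]
Since $g_I(x)\geq d/2$, we get $\g_0(I,x)^2\leq C|I|$, and so $\cV(y)<\infty$. The expansion of $y$ therefore converges uniformly for every full weight. As $y\notin H^1$, for a generic weight it fails to converge absolutely on a residual set.

(b) Let $y(t)=\sqrt t$. By scaling, all the intervals $[4^{-j-1},4^{-j}]$ with their midpoints give the same positive value of $\g_0^2$. So $\cV(y)=\infty$. Although $y$ is monotone, absolutely continuous, and analytic for $t>0$, for a generic $\D\in\cW$ its expansion diverges on a residual set.

(c) If $y$ is continuous and has finite total variation $\operatorname{Var}y$, then the integral in \eqref{1.6} is at most $2h\|y\|_\infty\operatorname{Var}y$. So the expansion of $y$ converges uniformly for every continuous positive weight. This applies, in particular, to the function in (b).

(d) Let $y(t)=\sum_{n\geq1}2^{-\theta n}\cos2^nt$ with $0<\theta<1$. This function is H\"older continuous with exponent $\theta$. By Parseval's equality, it satisfies \eqref{1.6} exactly when $\theta\geq1/2$. Thus for $\theta<1/2$ its expansion diverges on a residual set for a generic continuous positive weight.

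\end{document}
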